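\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Examples}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\ba}{\mathbf a}
\newcommand{\bj}{\mathbf j}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\zd}{\zeta_{\mathrm{FKMT}}}
\newcommand{\Zd}{Z_{\mathrm{FKMT}}}
\newcommand{\Zs}{Z_{\mathrm{sh}}}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\Zm}{Z^{\mathfrak m}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
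\newcommand{\CT}{\operatorname{CT}}

\title[Desingularized and renormalized values at all integer points]
{Desingularized and renormalized multiple zeta values are equivalent at all integer points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Komiyama showed that, at non-positive integers, the desingularized multiple zeta values of Furusho, Komori, Matsumoto and Tsumura are equivalent to the renormalized values of Ebrahimi-Fard, Manchon and Singer. We prove a weight-preserving equivalence at integer points of arbitrary signs, which also covers the renormalizations of Guo--Zhang and Manchon--Paycha. Its main ingredient is a desingularized analogue of the Hoffman basis: every multiple zeta value is a rational linear combination of desingularized values whose indices are concatenations of $(2)$ and $(1,2)$. The proof combines an extension of Komiyama's identity of generating functions with a computation of the $2$-adic Deligne associator modulo $4$.
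\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The {\it multiple zeta function} (MZF)
$$\zeta(s_1,\dots,s_n):=\sum_{0<m_1<\cdots<m_n}m_1^{-s_1}\cdots m_n^{-s_n}$$
extends meromorphically to $\mathbb C^n$ (\cite{AET}, \cite{Zhao}). Its values at $(k_1,\dots,k_n)\in\N^n$ with $k_n>1$ are the {\it multiple zeta values} (MZVs) of weight $k_1+\cdots+k_n$. Let $\cZ_w$ be the $\Q$-span of the MZVs of weight $w$, and put $\cZ_{\le w}:=\cZ_0+\cdots+\cZ_w$. The empty index always has value $1$, so $\cZ_0=\Q$.

Many other integer points lie on polar hyperplanes, and there are two kinds of method for assigning values to them. Furusho, Komori, Matsumoto and Tsumura (\cite{FKMT}) replace the MZF by an entire function $\zd$, whose values on $\Z^n$ are the {\it desingularized values}. The method of Connes and Kreimer (\cite{CK}) leads instead to {\it renormalized values}. We consider three families of these: $\zeta_{\rm MP}$ of Manchon and Paycha (\cite{MP}), defined on all of $\Z^n$; $\zeta_{\rm GZ}$ of Guo and Zhang (\cite{GZ}), defined on $\N^n\cup\Z_{\le0}^n$; and $\zeta_{\rm EMS}$ of Ebrahimi-Fard, Manchon and Singer (\cite{EMS}), defined on $\Z_{\le0}^n$. The last family is of shuffle type, and we complete it on $\N^n$ by the shuffle-regularized MZVs. Question 4.8 of \cite{FKMT} asks how the two kinds of method are related.

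Komiyama gave the first answer. Write $Z_\bullet(t_1,\dots,t_n):=\sum_{l_i\ge0}\zeta_\bullet(-l_1,\dots,-l_n)\prod_i(-t_i)^{l_i}/l_i!$ and $u_i:=t_i+\cdots+t_n$. The main theorem of \cite{Ko1} is
\begin{equation}\label{eq:Ko}
\Zd(-t_1,\dots,-t_n)=\prod_{i=1}^n\frac{u_i}{1-e^{-u_i}}\cdot Z_{\rm EMS}(t_1,\dots,t_n).
\end{equation}
Thus each of the two families consists of linear combinations of the other. In \cite{Ko2} he related these values to renormalized values of harmonic type, again at non-positive integers. At other integer points, the desingularized values of depth two were evaluated in \cite{FKMT2}. Komiyama and Shinohara (\cite{KS}) expressed those of any depth as limits of combinations of multiple polylogarithms, and proved their shuffle relations. These works do not recover renormalized values, or even convergent MZVs, from desingularized values.

We prove the equivalence in both directions on the whole of $\Z^n$. For $\bk=(k_1,\dots,k_n)\in\Z^n$, let $p$ be the position of the last positive entry ($p=0$ if there is none), and put
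$$\wt(\bk):=\max(k_1,1)+\cdots+\max(k_p,1).$$
This is the usual weight for positive indices, and the points treated in \cite{Ko1} and \cite{Ko2} are those of weight $0$. Let $\mathcal D_w$ and $\mathcal R^\bullet_w$ be the $\Q$-spans of the values of $\zd$ and of $\zeta_\bullet$ at integer points of weight at most $w$. Put $T_\bullet:=\zeta_\bullet(1)$. Then $T_{\rm EMS}=0$, $T_{\rm GZ}$ is an indeterminate, and $T_{\rm MP}$ is Euler's constant $\gamma$.

\medskip\noindent
{\bf Theorem \ref{thm:main}.} {\it For $w\ge0$ and $\bullet\in\{{\rm EMS},{\rm GZ},{\rm MP}\}$, we have}
$$\mathcal D_w=\cZ_{\le w},\qquad \mathcal R_w^\bullet=\mathcal D_w+T_\bullet\mathcal D_{w-1}+\cdots+T_\bullet^w\mathcal D_0 .$$

Few desingularized values are needed. Let $\mathbb I_w$ be the set of indices of weight $w$ which are concatenations of the blocks $(2)$ and $(1,2)$. Its cardinality $d_w$ is given by $\sum d_wt^w=(1-t^2-t^3)^{-1}$.

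\medskip\noindent
{\bf Theorem \ref{thm:basis}.} {\it Every MZV of weight $w$ is a $\Q$-linear combination of the values $\zd(\bk)$ with $\bk\in\mathbb I_0\cup\cdots\cup\mathbb I_w$, in which the coefficients for $\bk\in\mathbb I_w$ have odd denominators.}
\medskip

The standard conjectures predict $\dim\cZ_{\le w}=d_0+\cdots+d_w$, in which case no smaller family suffices.

The link between the two sides is an explicit identity (Theorem \ref{thm:gen}) in two additional non-commuting variables $x,y$, whose specialization at $x=y=0$ is (\ref{eq:Ko}). Unlike (\ref{eq:Ko}), it cannot be inverted formally. It involves a substitution whose rank in weight $w$ is at most a Fibonacci number, whereas there are $2^{w-2}$ convergent indices of that weight. We invert it on motivic MZVs by showing that a certain determinant is odd.

Arguments at the prime $2$ are central to Brown's theorem on the Hoffman basis (\cite{Br}). We use that theorem and, for Theorem \ref{thm:basis}, its recent refinement by Hirose (\cite{Hi}). The filtration by letters of odd weight in \S\ref{ss:mod2}, and the use of iterated brackets with $[x,y]$ as leading terms modulo $2$, are adapted from the proof of the Deligne--Drinfeld conjecture in \cite{OA} (see also \cite{Wi}).

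In \S\ref{sec:1} we reduce desingularized values to MZVs. In \S\ref{sec:2} we do the same for renormalized values, and we compute the $2$-adic associator modulo $4$ by a Birkhoff decomposition (Proposition \ref{prop:mod4}). The main results are proved in \S\ref{sec:3}.

\section{Desingularizations}\label{sec:1}
In \S\ref{ss:des} we recall how the desingularized values are obtained by repeated integration and differentiation. In \S\ref{ss:red} we give a procedure which rewrites them in terms of MZVs.

\subsection{Desingularized values at integer points}\label{ss:des}
Put $f(u):=1/(e^u-1)$, $\beta:=uf$ and $g:=\beta'$. Then
\begin{equation}\label{eq:ric}
f'=-f-f^2,\qquad g=f-uf(1+f).
\end{equation}
By \cite[Theorem 3.4]{FKMT}, the desingularized MZF is the entire function
$$\zd(s_1,\dots,s_n)=\prod_{j=1}^n\frac1{(e^{2\pi is_j}-1)\Gamma(s_j)}\int\prod_{j=1}^ng(t_j+\cdots+t_n)\,t_j^{s_j-1}dt_j,$$
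where each $t_j$ runs over the Hankel contour. Put $J\varphi(u):=\int_u^\infty\varphi(t)\,dt$ and $J^{-1}\varphi:=-\varphi'$. At $s=k\in\Z$, the normalized Hankel integral of $\varphi(u+t)t^{s-1}$ equals $J^k\varphi(u)$. Integrating over $t_1,\dots,t_n$ in this order gives the formula of \cite{KS}:
\begin{equation}\label{eq:L}
\zd(\bk)=L_\bk(0),\qquad L_\emptyset:=1,\quad L_{(k_1,\dots,k_n)}:=J^{k_n}\bigl(g\,L_{(k_1,\dots,k_{n-1})}\bigr).
\end{equation}

\subsection{Reduction to multiple zeta values}\label{ss:red}
The functions $u$ and $f$ are algebraically independent. On $\Q[u,f]$ we write $\deg$ for the degree in $u$. Let $\cP\subset\Q[u,f]$ be the subring of functions holomorphic at $u=0$, and put $\cP^0:=\cP\cap f\Q[u,f]$.

\begin{lem}\label{lem:red}
Every $\varphi\in\cP^0$ is uniquely of the form $\varphi=p'+qf$ with $p\in\cP^0$ and $q\in u\Q[u]$. If $\deg\varphi\le a$, then $\deg p\le a$, $\deg q\le a$ and $\deg(q+\varphi|_{f=-1})<a$.
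\end{lem}
\begin{proof}
For $b\ge1$, (\ref{eq:ric}) gives
$$u^cf^{b+1}=-u^cf^b+\tfrac cb\,u^{c-1}f^b-\tfrac1b\,(u^cf^b)'.$$
Repeated use of this rule produces $p\in f\Q[u,f]$ and $q\in\Q[u]$ satisfying the degree conditions. Taking residues at $0$ gives $q(0)=0$. Hence $p'$ is holomorphic at $0$, and so is $p$. The decomposition is unique because the derivative of a non-zero element of $f\Q[u,f]$ has degree at least $2$ in $f$.
\end{proof}

For $\ba=(a_1,\dots,a_r)\in\N^r$, put $|\ba|:=\sum(a_i+1)$ and
$$\Xi_\ba(u):=(-1)^r\int_{u<v_1<\cdots<v_r}\prod_{i=1}^r\frac{v_i^{a_i}}{a_i!}f(v_i)\,dv_i,\qquad\Xi_\emptyset:=1.$$
These functions are analytic on $[0,\infty)$. Expanding $f(v)=\sum_{m\ge1}e^{-mv}$ and integrating in the variables $v_1,v_2-v_1,\dots,v_r-v_{r-1}$ shows that $\Xi_\ba(0)\in\cZ_{|\ba|}$. Up to normalization, these numbers are conjugated MZVs in the sense of \cite{BI}.

\begin{prop}\label{prop:des}
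For $\bk\in\Z^n$, we have $\zd(\bk)\in\cZ_{\le\wt(\bk)}$.
\end{prop}
\begin{proof}
Let $\cF_w$ be the span of the functions $p\,\Xi_\ba$ with $p\in\cP$ and $\deg p+|\ba|\le w$, where we require $p\in\cP^0$ if $\ba=\emptyset$. Its elements decay exponentially at infinity. It is stable under differentiation, so their Taylor coefficients at $0$ lie in $\cZ_{\le w}$. Clearly $g\cF_w\subset\cF_{w+1}$. We claim that
\begin{equation}\label{eq:F}
J\cF_w\subset\cF_{w+1},\qquad J(g\cF_w)\subset\cF_{w+1}.
\end{equation}
Take a generator $p\,\Xi_\ba$ of $\cF_w$, and let $\varphi$ be $p$ or $gp$. We can write $\varphi=p_1'+qf$ with
$$p_1\in\cP,\quad\deg p_1\le\deg p+1,\qquad q\in u\Q[u],\quad\deg q\le\deg p,$$
and with $p_1\in\cP^0$ if $\varphi\in\cP^0$. For $\varphi=p$, integrate the polynomial $p|_{f=0}$ and apply Lemma \ref{lem:red} to the rest. For $\varphi=gp$, use Lemma \ref{lem:red} and $g|_{f=-1}=-1$. Now
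$$J(\varphi\,\Xi_\ba)=-p_1\Xi_\ba+J(qf\,\Xi_\ba)-J(p_1\Xi_\ba').$$
The first two terms lie in $\cF_{w+1}$. The function $p_1\Xi_\ba'$ is zero or a generator of $\cF_w$ with a shorter index. Induction on the length of $\ba$ proves (\ref{eq:F}).

Both $g$ and $Jg=-\beta$ lie in $\cF_1$. Hence $L_{(k_1,\dots,k_m)}\in\cF_{w}$ with $w=\sum_{i\le m}\max(k_i,1)$, for every $m\ge1$. Let $m$ be the position of the last positive entry of $\bk$, or $0$ if there is none. The remaining steps in (\ref{eq:L}) are differentiations and multiplications by $g\in\Q[[u]]$. So $L_\bk(0)$ is a rational combination of Taylor coefficients of $L_{(k_1,\dots,k_m)}$.
\end{proof}

\section{Renormalizations}\label{sec:2}
We fix notation for non-commutative series in \S\ref{ss:alg} and determine the spaces $\mathcal R_w^\bullet$ in \S\ref{ss:ren}. In \S\ref{ss:ass} we apply the Birkhoff decomposition over a $2$-adic ring.

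\subsection{Algebraic frameworks}\label{ss:alg}
Let $x,y$ be non-commuting variables of weight $1$. We write $F_w$ for the weight $w$ part of a series $F$, and $\langle F,W\rangle$ for the coefficient of a word $W$. For $\bk\in\N^n$, put $W_\bk:=x^{k_n-1}y\cdots x^{k_1-1}y$.

Over any commutative ring $A$, the elements $C_a:=\ad_x^a(y)$ $(a\ge0)$ freely generate a subalgebra $\cC_A$, and $A\langle x,y\rangle=\bigoplus_{j\ge0}\cC_Ax^j$. Let
$$\pi:A\langle x,y\rangle\longrightarrow A\langle C_1,C_2,\dots\rangle$$
be the linear map which takes the component $j=0$ and then sets $C_0=0$. It is multiplicative on $\cC_A$. We use the same notation for completions. A group-like series without linear terms is the exponential of a Lie series in the $C_a$.

Let $K(u)$ be the solution of
\begin{equation}\label{eq:KZ}
K'=f\sum_{a\ge0}\frac{u^a}{a!}C_a\cdot K,\qquad K(\infty)=1.
\end{equation}
In the variable $z=e^{-u}$, the series $e^{-ux}K$ solves the KZ equation $dG=\omega G$, where
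$$\omega=\omega(x,y):=x\frac{dz}z+y\frac{dz}{z-1}.$$
Thus $\Zs:=\lim_{u\to0}u^{-y}K(u)$ is the Drinfeld associator, and $(-1)^n\langle\Zs,W_\bk\rangle$ is the shuffle-regularized MZV at $\bk\in\N^n$. Since $y=C_0$,
\begin{equation}\label{eq:piK}
\pi(K)=\sum_\ba\Xi_\ba\,C_{a_1}\cdots C_{a_r},\qquad\pi(\Zs)=\pi(K)(0).
\end{equation}

\subsection{Renormalized values at integer points}\label{ss:ren}
The values $\zeta_{\rm EMS}$ and $\zeta_{\rm GZ}$ are rational at non-positive points. At positive points, $\zeta_{\rm GZ}$ is the harmonic regularization of \cite{IKZ}, a polynomial in $T_{\rm GZ}$ (\cite[Proposition 4.7]{GZ}).

With our order of summation, the construction of \cite{MP} is as follows. Let $e_{m,c}$ be the coefficient of $t^m$ in $\log(1+t)^c/c!$, so that $\sum_{c\ge1}e_{m,c}=\delta_{m,1}$. For $\bk\in\Z^n$, put
\begin{equation}\label{eq:MP}
\phi(\bk):=\sum\ \sum_{c_1,\dots,c_r\ge1}e_{m_1,c_1}\cdots e_{m_r,c_r}\,\zeta(b_1+c_1\varepsilon,\dots,b_r+c_r\varepsilon)\in\mathbb C((\varepsilon)).
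\end{equation}
The first sum is over all ways of cutting $\bk$ into consecutive non-empty blocks, and the $i$-th block has length $m_i$ and sum $b_i$. Let $*$ be the convolution for deconcatenation. The algebraic Birkhoff decomposition gives unique maps $\phi_\pm$ with $\phi*\phi_-=\phi_+$ and $\phi_\pm(\emptyset)=1$, such that $\phi_+(\bk)\in\mathbb C[[\varepsilon]]$ and $\phi_-(\bk)\in\varepsilon^{-1}\mathbb C[\varepsilon^{-1}]$ for $\bk\ne\emptyset$. Then $\zeta_{\rm MP}(\bk):=\phi_+(\bk)|_{\varepsilon=0}$. These values extend the MZVs and satisfy the harmonic relations.

\begin{prop}\label{prop:ren}
For $\bullet\in\{{\rm EMS},{\rm GZ},{\rm MP}\}$, we have $\mathcal R_w^\bullet=\sum_{j=0}^wT_\bullet^j\cZ_{\le w-j}$.
\end{prop}
\begin{proof}
The inclusion $\supset$ holds because $\zeta_\bullet$ extends the MZVs and satisfies a product formula at positive points. For EMS and GZ, the inclusion $\subset$ follows from the facts just recalled. For MP we use the truncation argument of Saha (\cite{Sa}).

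Define $\phi_{<M}$ and $\phi_{\ge M}$ by (\ref{eq:MP}), with all summation variables of the MZF restricted to be $<M$, respectively $\ge M$. Then $\phi=\phi_{<M}*\phi_{\ge M}$. By the Euler--Maclaurin formula, each tail occurring in $\phi_{\ge M}$ has an asymptotic expansion $M^{-c\varepsilon}\sum_{j\ge j_0}r_j(\varepsilon)M^{-j}$ with $c\in\N$ and $r_j\in\Q(\varepsilon)$, uniformly on a small circle around $\varepsilon=0$. So each Laurent coefficient of $\phi_{\ge M}$ has an asymptotic expansion in the functions $M^{-j}\log^lM$ with rational coefficients. The same holds for the convolution inverse $\phi_{\ge M}^{-1}$.

Taking constant terms of these expansions in $\phi_{<M}=\phi*\phi_{\ge M}^{-1}$ gives $\phi^{\rm reg}=\phi*\rho$. Here $\rho$ has values in $\Q((\varepsilon))$, and $\phi^{\rm reg}$ has values in $\mathbb C[[\varepsilon]]$. Let $\rho^{-1}*\rho_-=\rho_+$ be the Birkhoff decomposition over $\Q$. Then $\phi*\rho_-=\phi^{\rm reg}*\rho_+$, and this map is $\phi_+$ by uniqueness. Therefore $\zeta_{\rm MP}(\bk)$ is a rational combination of the constant terms of the truncated sums $\zeta_{<M}(k_1,\dots,k_i)$.

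By summation by parts, each of these sums is a $\Q[M]$-combination of sums $\zeta_{<M}(\bl)$ with $\bl$ positive and $\wt(\bl)\le\sum_j\max(k_j,0)\le\wt(\bk)$. It remains to see that all asymptotic coefficients of $\zeta_{<M}(\bl)$ lie in $\sum_j\gamma^j\cZ_{\le\wt(\bl)-j}$. The constant term is the harmonic regularization at $\gamma$ (\cite{IKZ}). The others are rational combinations of the coefficients of $\zeta_{<M}(l_1,\dots,l_{r-1})$, by the Euler--Maclaurin formula. Induction on $r$ finishes the proof.
\end{proof}

\subsection{A Birkhoff decomposition for the $2$-adic associator}\label{ss:ass}
Let $\cH=\bigoplus\cH_w$ be the algebra of motivic MZVs $\zm(\bk)$, and let $\Zm\in\cH\langle\langle x,y\rangle\rangle$ be the motivic associator. It is group-like without linear terms, its coefficients are integral combinations of convergent motivic MZVs, and the period map sends it to $\Zs$. Put
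$$\mathcal V_w:=\{\lambda(\Zm_w)\mid\lambda\in\operatorname{Hom}_\Q(\cH_w,\Q_2)\}\subset\cC_{\Q_2}.$$
Let $\mathcal G$ be the set of series $\chi(\Zm)$, where $\chi:\cH\to\Q_2$ is an algebra homomorphism killing $\zm(2)$. For $\Phi\in\mathcal G$, let $\alpha_\Phi$ be the automorphism $x\mapsto x$, $y\mapsto\Phi^{-1}y\Phi$, and put $\Phi\circledast F:=\Phi\,\alpha_\Phi(F)$. We use the following results.
\begin{enumerate}
\item[(M1)] (\cite{Br}) The $\zm(\bk)$ of weight $w$ with all $k_i\in\{2,3\}$ form a basis of $\cH_w$, so $\dim\cH_w=d_w$. Also $\zm(\{2\}^n)=6^n\zm(2)^n/(2n+1)!$.
\item[(M2)] (\cite{Hi}) The coordinates of every convergent $\zm(\bk)$ in this basis have odd denominators. Hirose derives this from the confluence relations, which hold in $\cH$ by \cite{Fu2}.
\item[(M3)] (\cite[\S5]{DG}, \cite[\S2]{Br}) The set $\mathcal G$ is a group under $\circledast$, and its action by $\circledast$ preserves $\prod_w\mathcal V_w$. This is the motivic Galois action.
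\item[(M4)] (\cite[5.28]{DG}, \cite[\S\S2.1, 3.3]{Fu}, \cite{Ya}) The $2$-adic Deligne associator $\Phi_{\rm De}$ lies in $\mathcal G$. With $\sigma_1(z):=z^2$, the equation
$$dh=\omega(x,y)\,h-h\,\sigma_1^*\omega\bigl(\tfrac12x,\tfrac12\Phi_{\rm De}^{-1}y\Phi_{\rm De}\bigr),\qquad h(0)=1,$$
has a solution whose coefficients, the overconvergent multiple polylogarithms, lie in $\Z_2[[z]]\otimes\Q$.
\end{enumerate}
Since $\cH$ is graded, $\Phi_{\rm De}(2x,2y)\in\mathcal G$. From now on, $\Phi$ denotes its inverse in $\mathcal G$. Integrality results for $p$-adic MZVs are known (\cite{Ch}), but we need an explicit congruence. Put
$$\hat x:=x+x^2,\qquad\hat y:=y+y^2,\qquad Q:=\hat x\,v^{-2}+C_1+\hat y\,v^2,$$
where $v$ is a central variable, and let $\CT$ denote the constant term in $v$.

\begin{prop}\label{prop:mod4}
The series $\Phi$ has coefficients in $\Z_2$, and
$$\Phi\equiv1+2\Psi\pmod4,\qquad\Psi:=\sum_{j\ge0}\CT\bigl(Q^{2^j}\bigr)\in\F_2\langle\langle x,y\rangle\rangle.$$
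\end{prop}
\begin{proof}
{\it Step 1: a characterization of $\Phi$.} Replace $(x,y)$ by $(2x,2y)$ in (M4) and apply $\alpha_\Phi$. We find that for $Y=\Phi^{-1}y\Phi$ the equation
\begin{equation}\label{eq:frob}
dh=\omega(2x,2Y)\,h-h\,\sigma_1^*\omega(x,y),\qquad h(0)=1,
\end{equation}
has a solution with coefficients in $\Z_2[[z]]\otimes\Q$. No other series $Y$ without constant term has this property. Indeed, if two pairs $(h,Y)$ and $(\tilde h,\tilde Y)$ agree below weight $w$, then $h_w-\tilde h_w=2(Y_w-\tilde Y_w)\log(1-z)$. The coefficients of the logarithm are unbounded, so both differences vanish.

{\it Step 2: comparison of two lifts of Frobenius.} Put $v=z/(z-1)$, so that $\Z_2[[v]]=\Z_2[[z]]$ and
$$\omega=-\frac{x+yv}{v(v-1)}\,dv,\qquad\sigma_1(v)=\frac{v^2}{2v-1}.$$
Put also $\sigma_2(v):=2v-v^2$. Then $\sigma_1-1=(\sigma_2-1)/(1-2v)$, and
\begin{equation}\label{eq:pull}
\sigma_1^*\omega=2\omega+\frac{2y\,dv}{2v-1},\qquad\sigma_2^*\omega=2\omega+\frac{2x\,dv}{v(v-2)}.
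\end{equation}
For a local invertible solution $G(v)$ of $dG=\omega G$, consider the Taylor series
$$G\bigl(s+(s-1)\epsilon\bigr)G(s)^{-1}=\sum_{n\ge0}A_n(s)\frac{\epsilon^n}{n!}.$$
Put $\partial:=(s-1)\frac d{ds}$, $a(s):=-x/s-y$ and $\nabla F:=\partial F+Fa$. Then
$$A_n=\nabla(\nabla-1)\cdots(\nabla-n+1)(1)\in\Z[s^{-1}]\langle x,y\rangle.$$
Modulo $2$ we have $\partial^2\equiv\partial$, and hence $\nabla(\nabla-1)F\equiv FA_2$. Therefore
\begin{equation}\label{eq:An}
A_{2m}\equiv A_2^m,\qquad A_2=\partial a+a^2-a\equiv\hat x\,s^{-2}+C_1s^{-1}+\hat y\pmod2.
\end{equation}
The derivative of the Taylor series in $\epsilon$ is obtained by multiplying it on the left by $a(s+(s-1)\epsilon)/(1+\epsilon)$, which has coefficients in $\Z[s^{-1}][[\epsilon]]$. So the denominators of $A_n/n!$ in weight $w$ divide $\operatorname{lcm}(1,\dots,n)^w$.

Let $\Lambda$ be the $2$-adic completion of $\Z_2[v,v^{-1}]$, in which $\sigma_2$ is a unit. By the bound on denominators, we may substitute $s=\sigma_2(v)$ and $\epsilon=2v/(1-2v)$ in the Taylor series and in its derivatives. The resulting series $U$ has coefficients in $\Lambda\otimes\Q$, and the chain rule gives
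\begin{equation}\label{eq:U}
dU=\sigma_1^*\omega\cdot U-U\cdot\sigma_2^*\omega.
\end{equation}
The $2$-adic valuation of $2^n/n!$ is the sum of the binary digits of $n$. Hence $U$ has coefficients in $\Lambda$, and only $n=0$ and the powers of $2$ contribute modulo $4$. Since $\sigma_2\equiv v^2\pmod 2$, (\ref{eq:An}) gives
\begin{equation}\label{eq:U4}
U\equiv1+2\Bigl(xv^{-1}+yv+\sum_{j\ge0}Q^{2^j}\Bigr)\pmod4.
\end{equation}

{\it Step 3: the decomposition.} Write $\Lambda=\Lambda_+\oplus\Lambda_-$, separating positive from non-positive powers of $v$. By induction on the weight, there are unique series $U_\pm$ with weight zero part $1$, with all other coefficients in $\Lambda_\pm$, and with $U_+U=U_-$. The same induction gives $U_\pm\equiv1\pmod2$, so $U_--U_+\equiv U-1\pmod4$. By (\ref{eq:U4}), the integral series $\Gamma:=\CT(U_-)$ satisfies $\Gamma\equiv1+2\Psi\pmod4$.

By (\ref{eq:U}),
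$$\Omega:=(dU_++U_+\sigma_1^*\omega)U_+^{-1}=(dU_-+U_-\sigma_2^*\omega)U_-^{-1}.$$
Consider $v(v-1)\Omega/dv$, using (\ref{eq:pull}). By the first expression, it has no negative powers of $v$, and its constant term is $-2x$. By the second, it has no powers above $v^1$, and the coefficient of $v$ is $-2\Gamma y\Gamma^{-1}$. Hence $\Omega=\omega(2x,2\Gamma y\Gamma^{-1})$, which says that $U_+$ solves (\ref{eq:frob}) with $Y=\Gamma y\Gamma^{-1}$.

By Step 1, $\Phi\Gamma$ commutes with $y$, so it is a series in $y$ alone. At $x=0$ we have $\Phi=1$ and $U=(1-2v)^y$, whence $U_-=1$. Thus $\Phi=\Gamma^{-1}$, and the proposition follows.
\end{proof}

\section{Main results}\label{sec:3}
In \S\ref{ss:gen} we extend the identity (\ref{eq:Ko}). In \S\ref{ss:mod2} we study the substitution appearing in it modulo $2$. In \S\ref{ss:eq} we deduce the equivalence.

\subsection{An identity of generating functions}\label{ss:gen}
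Put $N:=e^{u\ad_x}(e^{\beta\ad_y}-1)(x)$, a series with coefficients in $\cP^0$. We define $P=1+\sum_{w\ge1}P_w$ and $B=\sum_{w\ge1}B_w$ by applying Lemma \ref{lem:red} recursively to
\begin{equation}\label{eq:PB}
P_w'+fB_w=-N_w-\sum_{0<i<w}\bigl(N_iP_{w-i}+fP_{w-i}B_i\bigr).
\end{equation}
Thus $P_w$ has coefficients in $\cP^0$, $B_w$ has coefficients in $u\Q[u]$, and $P'+fPB=-NP$. Define algebra homomorphisms $\tilde\kappa,\kappa:\cC_\Q\to\Q\langle\langle x,y\rangle\rangle$ by
\begin{equation}\label{eq:kappa}
\sum_{a\ge0}\tilde\kappa(C_a)\frac{u^a}{a!}:=B,\qquad\kappa(C_a):=\sum_{b=1}^a(-1)^b\binom ab\ad_x^{a-b}\ad_y^b(x).
\end{equation}
Both kill $C_0$. We have $\deg N_w\le w-1$, and by induction $\deg P_w,\deg B_w\le w-1$. So the sum in (\ref{eq:PB}) has degree at most $w-2$. By Lemma \ref{lem:red}, $B_w$ and $N_w|_{f=-1}$ have the same coefficient of $u^{w-1}$. Since $\beta|_{f=-1}=-u$, this means that
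\begin{equation}\label{eq:top}
\tilde\kappa(C_a)=\kappa(C_a)+(\text{terms of weight}>a+1).
\end{equation}
Let $R(u)\in\Q[[u]]\langle\langle x,y\rangle\rangle$ be the solution of $R'=-(x+gy)R$ with $R(0)=e^{-y}P(0)$. Finally, put
$$\Zd(x,y;t_1,\dots,t_n):=\sum_\bk\sum_{l_i\ge0}\zd(\bk,-l_1,\dots,-l_n)\,W_\bk\prod_{i=1}^n\frac{(-t_i)^{l_i}}{l_i!},$$
where $\bk$ runs over all positive indices, including the empty one.

\begin{thm}\label{thm:gen}
Let $n\ge0$ and $u_i=t_i+\cdots+t_n$, with $u_1=0$ if $n=0$. Modulo words ending in $x$, we have
$$\Zd(x,y;-t_1,\dots,-t_n)\equiv\prod_{i=1}^n\frac{u_i}{1-e^{-u_i}}\cdot Z_{\rm EMS}(t_1,\dots,t_n)\cdot R(-u_1)\,\tilde\kappa(\Zs).$$
\end{thm}
\begin{proof}
Let $L(u)$ be the solution of $L'=-(x+gy)L$ with $e^{ux}L\to1$ as $u\to\infty$. By (\ref{eq:L}), $\langle L,W_\bk\rangle=L_\bk$ for positive $\bk$. The series $X:=e^{ux}e^{\beta y}L$ satisfies $X'=-NX$ and $X(\infty)=1$. By (\ref{eq:KZ}) we have $\tilde\kappa(K)'=fB\,\tilde\kappa(K)$, so $P\tilde\kappa(K)$ satisfies the same two conditions. Hence $X=P\tilde\kappa(K)$. Letting $u\to0$ and using (\ref{eq:piK}), we get $L(0)=R(0)\tilde\kappa(\Zs)$. Thus $L(u)=R(u)\tilde\kappa(\Zs)$ as power series in $u$.

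Taylor's formula reads $\sum_l\frac{(-t)^l}{l!}J^{-l}\varphi(u)=\varphi(u+t)$. Applying it $n$ times in (\ref{eq:L}) gives
$$\Zd(x,y;t_1,\dots,t_n)\equiv g(u_1)\cdots g(u_n)\,L(u_1)=\Zd(t_1,\dots,t_n)\,L(u_1).$$
Now replace $t_i$ by $-t_i$ and use (\ref{eq:Ko}).
\end{proof}

\begin{cor}\label{cor:top}
For a positive index $\bk$ of weight $w\ge1$, we have
$$\zd(\bk)-\langle\kappa(\Zs),W_\bk\rangle\in\cZ_{\le w-1}.$$
\end{cor}
\begin{proof}
Take $n=0$ in Theorem \ref{thm:gen}. By (\ref{eq:top}), a monomial $F$ in the $C_a$ satisfies $R(0)\tilde\kappa(F)=\kappa(F)+(\text{rational terms of higher weight})$. If $F$ has weight $m$, its coefficient in $\Zs$ lies in $\cZ_m$.
\end{proof}

\subsection{Linear independence modulo $2$}\label{ss:mod2}
The aim of this subsection is Proposition \ref{prop:det}. Let $\mathfrak c$ be the ideal of $\F_2\langle C_1,C_2\rangle$ generated by $C_2$. Let $\mathfrak b$ be the ideal of $\cC_{\F_2}$ generated by the letters of odd weight, namely $C_0,C_2,C_4,\dots$. Note that each $\Psi_m$ lies in $\cC_{\F_2}$, because $\Phi_m\in\cC_{\Z_2}$.

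\begin{lem}\label{lem:wick}
The series $\pi(\Psi)$ involves only $C_1$ and $C_2$. For $j\ge0$, we have $\pi(\Psi_{2j+3})\equiv\ad_{C_1}^j(C_2)\pmod{\mathfrak c^2}$.
\end{lem}
\begin{proof}
Let $\F_2\langle x,y\rangle$ act on $\cC_{\F_2}$, with $x$ acting by $\ad_x$ and $\cC_{\F_2}$ by left multiplication. Then $\pi(F)=\pi(F\cdot1)$. In characteristic $2$, the element $\hat x$ acts by the derivation $\delta=\ad_x+\ad_x^2$. We have $\pi(\hat y)=0$ and $\pi(\delta\hat y)=C_1+C_2$.

Now $\CT(Q^n)$ is the sum of all words of length $n$ in $\hat x,C_1,\hat y$ with equally many $\hat x$ and $\hat y$. Apply such a word to $1$. By the Leibniz rule, each $\hat x$ differentiates one letter $C_1$ or $\hat y$ to its right. A term survives under $\pi$ only if every $\hat y$ is differentiated. By counting, each $\hat y$ is then differentiated exactly once, and no $C_1$ is. So $H_n:=\pi(\CT(Q^n))$ is a sum over the partial matchings of $\{1,\dots,n\}$. An unmatched position contributes $C_1$, the right end of a pair contributes $C_1+C_2$, and the left end contributes $1$. Distinguishing whether $n$ is matched, we get
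$$H_n=H_{n-1}C_1+(n-1)H_{n-2}(C_1+C_2).$$
Modulo $2$ this gives $H_{2m+1}=H_{2m}C_1$ and $H_{2m}=(C_1+C_1^2+C_2)^m$. Hence
$$\pi(\Psi)=C_1+\sum_{j\ge0}(C_1+C_1^2+C_2)^{2^j}.$$
The part free of $C_2$ telescopes to $0$. With $D:=\ad_{C_1}$, the part linear in $C_2$ is
$$\sum_{j\ge0}(D+D^2)^{2^j-1}C_2=(1+D)^{-1}C_2,$$
because $\sum_j(D+D^2)^{2^j}=D$ in $\F_2[[D]]$.
\end{proof}

For odd $m$, let $S_m$ be one half of the component of the operator $F\mapsto\Phi\circledast F$ which raises the weight by $m$. By (M3), it maps $\mathcal V_w$ to $\mathcal V_{w+m}$. By Proposition \ref{prop:mod4}, it preserves $\cC_{\Z_2}$, and on $\cC_{\F_2}$ it induces
\begin{equation}\label{eq:S}
S_mF=\Psi_mF+D_mF,
\end{equation}
where $D_m$ is the derivation with $D_mC_a=\ad_x^a[C_0,\Psi_m]$. Let $t$ be a central variable of weight $2$, and let $\theta$ be the substitution $C_1\mapsto C_1+t$ which fixes the other $C_a$.

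\begin{lem}\label{lem:S}
Let $m$ be odd.
\begin{enumerate}
\item[(i)] The operator $S_m$ commutes with $\theta$.
\item[(ii)] We have $S_m\mathfrak b^r\subset\mathfrak b^{r+1}$ for $r\ge0$.
\item[(iii)] If $F\in\cC_{\F_2}$ and $\pi(F)\in\F_2\langle C_1,C_2\rangle$, then $\pi(S_mF)=\pi(F)\pi(\Psi_m)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The map $\theta$ fixes every Lie series in the $C_a$ which has no linear term in $C_1$. This applies to $\log\Phi$, since $\Phi_2=0$. It also applies to $\alpha_\Phi(C_a)-C_a$, whose terms have degree at least $2$ in $y$. So $\theta$ fixes $\Phi$ and commutes with $\alpha_\Phi$.

(ii) Every element of odd weight lies in $\mathfrak b$. Hence $\Psi_m\in\mathfrak b$, and $D_mC_a\in\mathfrak b$ for odd $a$. Modulo $2$, $\ad_x^2$ is the derivation $C_a\mapsto C_{a+2}$, so it preserves $\mathfrak b^2$. Since $[C_0,\Psi_m]\in\mathfrak b^2$, we get $D_mC_a\in\mathfrak b^2$ for even $a$. Now use (\ref{eq:S}).

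(iii) The derivation $D_m$ preserves the ideal generated by $C_0$. For $a=1,2$, we have $D_mC_a=[C_a,\Psi_m]+[C_0,\ad_x^a\Psi_m]$ modulo $2$. Thus $\pi(D_mF)=[\pi(F),\pi(\Psi_m)]$, and (\ref{eq:S}) gives the claim.
\end{proof}

The words $W_\bk$ with $\bk\in\bigcup_w\mathbb I_w$ are the products of the blocks $xy$ and $xy^2$. Define a linear map $\eta:\F_2\langle x,y\rangle\to\F_2\langle C_1,C_2\rangle$ by sending $xy^{a_1}\cdots xy^{a_n}$ to $C_{a_1}\cdots C_{a_n}$ when all $a_i\in\{1,2\}$, and all other words to $0$. Let $\pi':\cC_{\F_2}\to\F_2\langle C_1,C_2\rangle$ be the homomorphism which kills the letters other than $C_1$ and $C_2$. By (\ref{eq:kappa}), $\kappa$ is defined over $\Z$.

\begin{lem}\label{lem:eta}
For $F\in\mathfrak b^r$, we have $\eta\kappa(F)\equiv\pi'(F)\pmod{\mathfrak c^{r+1}}$.
\end{lem}
\begin{proof}
The map $\eta$ kills the ideal $(x^2,y^3)$. Modulo this ideal we have $\ad_x^2=0$, $\ad_y^4=0$ and $\ad_x\ad_y^2(x)=[x^2,y^2]=0$. So (\ref{eq:kappa}) reduces to $\kappa(C_a)\equiv\ad_y^a(x)$ for $a\ge1$.

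Let $F=C_{a_1}\cdots C_{a_n}$, with at least $r$ of the $a_i$ even. If some $a_i=0$, both sides vanish. Otherwise $\eta\kappa(F)$ is homogeneous of degree $\sum(a_i-1)$ in $C_2$. If some $a_i\ge3$, this degree exceeds $r$, and $\pi'(F)=0$. If all $a_i\in\{1,2\}$, expand $\kappa(F)\equiv\prod_i(xy^{a_i}+y^{a_i}x)$. A term which uses some factor $y^{a_i}x$ either contains $x^2$ or ends in $x$. Hence $\eta\kappa(F)=F$.
\end{proof}

\begin{prop}\label{prop:det}
There are $d_w$ elements $F\in\mathcal V_w\cap\cC_{\Z_2}$ such that the matrix $\bigl(\langle\kappa(F),W_\bk\rangle\bigr)_{F,\ \bk\in\mathbb I_w}$ is invertible over $\Z_2$.
\end{prop}
\begin{proof}
Let $\lambda_n:\cH_{2n}\to\Q$ be the coordinate of $\zm(\{2\}^n)$ in the basis (M1), and put $\tau_n:=\lambda_n(\Zm_{2n})\in\mathcal V_{2n}$. By (M2), $\tau_n\in\cC_{\Z_2}$. The coefficient of $C_1^n$ in $\Zm$ is $(-\zm(2))^n/n!$. By (M1), its coefficient in $\tau_n$ is therefore
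$$\frac{(-1)^n(2n+1)!}{6^n\,n!}=\frac{(-1)^n\,1\cdot3\cdots(2n+1)}{3^n},$$
a $2$-adic unit. For $\bj=(j_1,\dots,j_r)\in\Z_{\ge0}^r$ with $r\ge0$, put
$$F_{n,\bj}:=S_{2j_r+3}\cdots S_{2j_1+3}\,\tau_n.$$
The number of pairs $(n,\bj)$ giving weight $w$ is the coefficient of $t^w$ in $(1-t^2)^{-1}(1-t^3-t^5-\cdots)^{-1}$, which is $d_w$. It suffices to show that the $\eta\kappa(F_{n,\bj})$ are linearly independent over $\F_2$.

Work modulo $2$. By Lemma \ref{lem:S} (ii), $F_{n,\bj}\in\mathfrak b^r$. By Lemma \ref{lem:S} (i) and $\tau_0=1$,
\begin{equation}\label{eq:theta}
\theta(F_{n,\bj})=t^nF_{0,\bj}+(\text{lower powers of }t).
\end{equation}
By Lemma \ref{lem:wick} and Lemma \ref{lem:S} (iii),
\begin{equation}\label{eq:lead}
\pi'(F_{0,\bj})\equiv\ad_{C_1}^{j_1}(C_2)\cdots\ad_{C_1}^{j_r}(C_2)\pmod{\mathfrak c^{r+1}}.
\end{equation}
Suppose that $\sum c_{n,\bj}\,\eta\kappa(F_{n,\bj})=0$ is a non-trivial relation. Let $r$ be the least length of $\bj$ occurring in it. By Lemma \ref{lem:eta}, the sum of the $c_{n,\bj}\pi'(F_{n,\bj})$ with $\bj$ of length $r$ lies in $\mathfrak c^{r+1}$. Let $n$ be the largest value occurring in this sum. Apply $\theta$, which commutes with $\pi'$ and preserves the degree in $C_2$, and take the coefficient of $t^n$. By (\ref{eq:theta}), we get a non-trivial relation among the right-hand sides of (\ref{eq:lead}). This is impossible, since the $\ad_{C_1}^j(C_2)$ freely generate a subalgebra.
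\end{proof}

\subsection{The equivalence at all integer points}\label{ss:eq}
We can now invert Corollary \ref{cor:top}.

\begin{thm}\label{thm:basis}
Every MZV of weight $w$ is a $\Q$-linear combination of the values $\zd(\bk)$ with $\bk\in\mathbb I_0\cup\cdots\cup\mathbb I_w$, in which the coefficients for $\bk\in\mathbb I_w$ have odd denominators.
\end{thm}
\begin{proof}
For $\bk\in\mathbb I_w$, put $z_\bk:=\langle\kappa(\Zm),W_\bk\rangle\in\cH_w$. Write each element of Proposition \ref{prop:det} as $F=\lambda_F(\Zm_w)$. The matrix of that proposition is $(\lambda_F(z_\bk))$. So the $z_\bk$ are linearly independent, and by (M1) they form a basis of $\cH_w$.

Let $\zeta(\bl)$ be an MZV of weight $w$, and write $\zm(\bl)=\sum c_\bk z_\bk$ with $c_\bk\in\Q$. We have $\lambda_F(\zm(\bl))=\pm\langle F,W_\bl\rangle\in\Z_2$ for every $F$, so all $c_\bk$ lie in $\Z_2$. The period map and Corollary \ref{cor:top} give
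$$\zeta(\bl)-\sum_{\bk\in\mathbb I_w}c_\bk\,\zd(\bk)\in\cZ_{\le w-1}.$$
The theorem follows by induction on $w$, the case $w=0$ being trivial.
\end{proof}

\begin{thm}\label{thm:main}
For $w\ge0$ and $\bullet\in\{{\rm EMS},{\rm GZ},{\rm MP}\}$, we have
$$\mathcal D_w=\cZ_{\le w},\qquad\mathcal R_w^\bullet=\mathcal D_w+T_\bullet\mathcal D_{w-1}+\cdots+T_\bullet^w\mathcal D_0.$$
\end{thm}
\begin{proof}
Proposition \ref{prop:des} gives $\mathcal D_w\subset\cZ_{\le w}$, and Theorem \ref{thm:basis} gives the reverse inclusion. The second equality then follows from Proposition \ref{prop:ren}.
\end{proof}

So every desingularized value is a $\Q$-linear combination of renormalized values, and every renormalized value is a $\Q[T_\bullet]$-linear combination of desingularized values. The weight does not increase in either direction.

\begin{remark}
Theorem \ref{thm:main} can be proved without (M2). The $d_w-d_{w-2}$ elements $F_{0,\bj}$ of weight $w$ are constructed without it. They are fixed by $\theta$, and $\theta(\Zm)=e^{-t\zm(2)}\Zm$, so their functionals kill $\zm(2)\cH_{w-2}$. As $\zm(2)$ is not a zero divisor (\cite{Br}), the argument above shows that the $z_\bk$ span $\cH_w$ modulo $\zm(2)\cH_{w-2}$. Now $\zeta(2)=-\zd(2)$, and desingularized values at positive points satisfy the shuffle relations (\cite{KS}). By induction, those of weight at most $w$ span $\cZ_{\le w}$.
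\end{remark}

\begin{example}
Up to weight $5$, the values in Theorem \ref{thm:basis} are $1$ and
\begin{align*}
\zd(2)&=-\zeta(2),\\
\zd(1,2)&=-\zeta(3)+\zeta(2),\\
\zd(2,2)&=\tfrac{29}4\zeta(4)-6\zeta(3),\\
\zd(1,2,2)&=\tfrac{23}2\zeta(5)+\zeta(2)\zeta(3)-\tfrac{65}4\zeta(4)+3\zeta(3),\\
\zd(2,1,2)&=-\tfrac{21}2\zeta(5)-2\zeta(2)\zeta(3)+\tfrac{41}4\zeta(4)+3\zeta(3).
\end{align*}
In the opposite direction, $\zeta(3)=-\zd(1,2)-\zd(2)$ and
$$\zeta(1,3)=\tfrac1{29}\bigl(\zd(2,2)-6\zd(1,2)-6\zd(2)\bigr).$$
In weight $5$, the leading terms have determinant $-25$ with respect to $\frac12\zeta(5)$ and $\zeta(2)\zeta(3)$.
\end{example}

Two features of (\ref{eq:Ko}) are not extended here. First, the passage from desingularized values to MZVs is given by explicit recursions, but we have no closed formula for the coefficients in the opposite direction. Second, (\ref{eq:Ko}) preserves the depth, and we do not know whether every MZV of depth $n$ is a linear combination of desingularized values of depth at most $n$.

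\end{document}
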